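\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\m}{\mathsf m}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[SOS surfaces above a wall: a short proof]
{A short proof of the scaling limit and cube-root fluctuations
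for SOS surfaces above a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the low temperature $(2+1)$-dimensional Solid-On-Solid model on an
$L\times L$ box, with a floor and boundary condition at height zero. Caputo,
Lubetzky, Martinelli, Sly and Toninelli identified the height of the surface and
the scaling limit of its level lines, and showed that the top line has
fluctuations $L^{1/3+o(1)}$ along the sides of the box. We give a short,
self-contained proof of these three theorems. The main step uses the four
functions theorem to bound the probability that a level line fails to surround a
given set by a ratio of two sums over a single closed contour. On the scale of
the box this gives the growth of a level line up to its limit shape. On smaller
scales, with estimates that are accurate only up to constants, it gives the
exponent $1/3$.
\end{abstract}
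\maketitle

\section{Introduction}

The $(2+1)$-dimensional \emph{Solid-On-Solid} (SOS) model on a finite set
$V\subset\Z^2$ is the law on height functions $\eta:\Z^2\to\Z$, with prescribed
values outside $V$, whose weights are
\[
\exp\Big(-\beta\sum_{x\sim y}|\eta_x-\eta_y|\Big).
\]
The sum runs over the nearest-neighbor bonds that meet $V$. We write
$\hat\pi^b_V$ for this law when the boundary condition is the constant $b$, and
$\hat\pi$ for the limit of $\hat\pi^0_V$ along increasing boxes. Our subject is
\[
\pi=\hat\pi^0_\La(\,\cdot\mid\eta\ge0),\qquad \La=\{1,\dots,L\}^2,
\]
for a large fixed $\beta$.

Without the floor the surface is flat up to local excitations \cite{BW}.
Bricmont, El Mellouki and Fr\"ohlich \cite{BEF} showed that the floor lifts it to
a height of order $\log L$, where it has room for downward spikes. Caputo,
Lubetzky, Martinelli, Sly and Toninelli located this height up to an additive
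constant \cite{CLMST14}, and then described the whole surface in \cite{CLMST}.
The purpose of this paper is to give a simpler proof of the three main theorems
of \cite{CLMST}.

\subsection{Main results}
Put
\[
H=H(L)=\Big\lfloor\frac{\log L}{4\beta}\Big\rfloor,\qquad
c_\infty=\lim_{h\to\infty}e^{4\beta h}\hat\pi(\eta_0\ge h),\qquad
\lambda(L)=c_\infty(1-e^{-4\beta})\,Le^{-4\beta H}.
\]
Consider the box $[-n,n]\times[-m,m]$ with no floor. Let $\hat Z_{n,m}$ be its
partition function with zero boundary condition. Let $\hat Z_{n,m}(\theta)$ be
the one with boundary condition $0$ below the line of angle $\theta$ through the
origin, and $1$ elsewhere. The surface tension is
\begin{equation}\label{eq:tau}
\tau(\theta)=-\lim_{n\to\infty}\lim_{m\to\infty}\frac{\cos\theta}{2\beta n}
\log\frac{\hat Z_{n,m}(\theta)}{\hat Z_{n,m}},\qquad|\theta|\le\pi/4,
\end{equation}
extended with period $\pi/2$. Let $K$ be the convex body with support function
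$\beta\tau$, let $Q=[0,1]^2$, and set
\[
\sigma=\beta\tau(0),\qquad\lambda_c=2\sigma+\sqrt{|K|}.
\]
For $\lambda\ge2\sigma$, let $\cL(\lambda)$ be the union of the translates of
$K/\lambda$ contained in $Q$. These are the critical value $\lambda_c$ and the
shape $\cL_c(\lambda)$ of \cite{CLMST}; in the notation used there,
$K/\lambda=\ell_c(\lambda)\mathcal W_1$ and $\sqrt{|K|}=\beta w_1/2$.

A loop is \emph{macroscopic} if its length is at least $(\log L)^2$. An event
holds \emph{with high probability} (w.h.p.) if, for some $c>0$ and all large $L$,
its probability is at least $1-e^{-c(\log L)^2}$. In the three theorems $\beta$
is sufficiently large and $L$ tends to infinity along an arbitrary sequence.

\begin{maintheorem}[Height concentration]\label{thm:1}
Let $E_h$ be the event that at least $\frac9{10}L^2$ sites of $\La$ have height
$h$. Then $\pi(E_{H-1}\cup E_H)\to1$. Moreover, $\pi(E_H)\to1$ if
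$\liminf\lambda(L)>\lambda_c$, and $\pi(E_{H-1})\to1$ if
$\limsup\lambda(L)<\lambda_c$.
\end{maintheorem}

\begin{maintheorem}[Shape theorem]\label{thm:2}
For $0\le n<H$, let $\Gamma_n$ be the collection of macroscopic loops in the
level line at height $H-n$.
\begin{enumerate}[(a)]
\item W.h.p.\ there is no macroscopic loop at any height above $H$, there is at
most one in $\Gamma_0$, and there is exactly one in each $\Gamma_n$ with $n\ge1$.
\item Suppose that $\lambda(L)\to\lambda_\star\ne\lambda_c$, put
$\lambda_n=e^{4\beta n}\lambda_\star$, and fix $\e>0$. W.h.p.\ the Hausdorff
distance between $L^{-1}\Gamma_n$ and $\partial\cL(\lambda_n)$ is at most $\e$
for all $n\ge1$. If $\lambda_\star>\lambda_c$ this also holds for $n=0$. If
$\lambda_\star<\lambda_c$ then $\Gamma_0$ is empty w.h.p.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Cube-root fluctuations]\label{thm:3}
Suppose that $\lambda(L)\to\lambda_\star>\lambda_c$, and let
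$[a,1-a]\times\{0\}$ be the part of $\cL(\lambda_\star)$ on the bottom side of
$Q$. Fix $\e>0$ such that $I=[a(1+\e)L,(1-a(1+\e))L]$ has positive length, and
let $\rho(x)=\max\{y\le L/2:(x,y)\in\Gamma_0\}$. Then w.h.p.
\[
L^{1/3-\e}<\sup_{x\in I}\rho(x)<L^{1/3+\e}.
\]
\end{maintheorem}

As in \cite{CLMST}, the proof gives the lower bound, for small $\e$, in every
subinterval of $I$ of length $L^{2/3-\e}$.

\subsection{Related work}
The core of the proof in \cite{CLMST} is a local shape theorem. It computes, with
the exact constant and for every slope, the parabola followed by an open level
line in a box of side $L^{2/3+\e}$ with a rough boundary. This result is
established by a dyadic recursion. It is then applied all along the boundary of a
Wulff shape, to make a droplet grow or retreat in small steps. The argument also
relies on the theory of open contours in \cite{DKS}, on an invariance principle,
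and on estimates from \cite{CLMST14}.

Chen and Lubetzky \cite{CL25,CL26} developed the growth and retreat scheme for
the Discrete Gaussian model, and extended the SOS shape theorem to the critical
side lengths. Caddeo, Kim and Lubetzky \cite{CKL} removed the factor $L^{o(1)}$
from the lower bound on the fluctuations, using the depinning theorem of
\cite{IST}. Chen, Hegde, Kim and Serio \cite{CHKS} proved the matching upper
bound, starting from the bound in Theorem~\ref{thm:3}. We neither use nor recover
these refinements.

Several ingredients below are borrowed, and are proved again here.
Lemma~\ref{lem:peierls} and the map in Lemma~\ref{lem:raise} come from
\cite{CLMST14,CLMST}. So do the ideas of enlarging the domain while keeping the
floor in $\La$, of finding $\lambda_c$ by comparing one contour with none, and of
treating the levels in turn after lowering the floor. The contour representation
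is standard (see \cite{Lac}), and polygonal coarse-graining goes back to
\cite{DKS}. The appendix is a low temperature version of the Ornstein--Zernike
decomposition \cite{CIV,IST}. The variational problem was solved by Schonmann and
Shlosman \cite{ScSh}; we treat it with inner parallel sets, as is usual for the
Cheeger problem \cite{KL}. The balance between area and Gaussian costs that
produces the exponent $1/3$ is the familiar one, see \cite{Vel}.

\subsection{On the comparison with a single contour}
The surface has about $\log L$ level lines. They interact with each other and
with the boundary, and these interactions might pin them. We avoid the
interactions as follows. Let $\xi$ be an auxiliary surface whose only macroscopic
level line is a \emph{test contour} of our choice, placed away from the boundary.
If a level line of $\eta$ does not surround a set $Y$, then neither does that of
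$\eta\wedge\xi$. The latter line lies inside the test contour, so it is also away
from the boundary. The four functions theorem then gives, roughly,
\[
\pi(\text{the level line surrounds $X$ but not $Y$})\ \lesssim\
\frac{\text{weight of the contours that surround $X$ but not $Y$}}
{\text{weight of the test contours}} .
\]
The weights are those of one contour in the whole plane, tilted by its area. The
precise statement is Proposition~\ref{prop:compare}.

For the inner bound on the shape, the test contours follow
$\partial\cL(\lambda)$. For the upper bound in Theorem~\ref{thm:3}, they follow a
square of side $2\ell$ with a triangular bump of depth $d$. The bump costs
$Cd^2/\ell$ and gains $cd\ell/L$, so it pays for $\ell$ a large multiple of
$\sqrt{dL}$. Both terms exceed the errors as long as $d\ge L^{1/3+\e}$. The two
bounds in the opposite direction follow from the same one-contour estimates and
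ordinary monotonicity. No local shape theorem is needed, and
Theorem~\ref{thm:2}(a) follows for all levels at once from Peierls arguments.

We quote two theorems, those of Ahlswede--Daykin and Koteck\'y--Preiss, together
with textbook facts about random walks and planar convex sets.

\section{General tools}\label{sec:tools}

Throughout, $L$ is large and
\[
r=\lceil(\log L)^2\rceil,\qquad p_h=e^{-4\beta h}.
\]
Constants $c,C>0$ may depend on $\beta$ and on other fixed parameters, but not on
$L$. The symbol $\e_\beta$ denotes a quantity that depends only on $\beta$ and
vanishes as $\beta\to\infty$. Distances are in the sup norm. We write $X^{+t}$
for the $t$-neighborhood of $X$, and $X^{-t}$ for the set of points at distance
more than $t$ from $X^c$. Regions of the plane are identified with the sites they
contain, and roundings that play no role are omitted. The number of
nearest-neighbor bonds leaving a set of sites $Y$ is $|\partial Y|$. The weight
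of a family of contours is the sum of their weights.

\subsection{Contours and level lines}\label{sec:contours}
Add to $\Z^2$ all diagonals of slope $1$. Adjacency, connectedness, paths and
circuits of sites refer to the resulting triangular lattice. Its dual is the
hexagonal lattice obtained from $(\Z^2)^*$ by splitting each vertex into two,
joined by an edge of length zero. This is the splitting rule of \cite{CLMST}. The
dual edges of length one are called \emph{steps}.

A \emph{contour} $\g$ is an oriented simple cycle of the dual lattice. We write
$|\g|$ for its length and $\La_\g$ for the set of sites it surrounds. It is
\emph{positive} if it runs counterclockwise and \emph{negative} otherwise, and it
is \emph{small} if it is not macroscopic. An \emph{arc} is an oriented simple
dual path that begins and ends with a step; we also allow a single vertex. At
most $4^k$ arcs or contours of length $k$ start from a given vertex. For any set
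$V$ we have
\begin{equation}\label{eq:iso}
|\La_\g\cap V|\le\tfrac14\sqrt{|V|}\,|\g|,\qquad\text{and}\qquad
|\La_\g\cap V|\le t|\g|\ \text{ if $V\subset R\setminus R^{-t}$ for a square $R$}.
\end{equation}

The \emph{$h$-contours} of $\eta$ are the cycles that separate $\{\eta\ge h\}$,
on their left, from $\{\eta<h\}$. They are the loops of the level line at height
$h$. A contour $\alpha$ is \emph{compatible} with an arc or contour $\omega$
unless $\omega$ traverses an edge of $\alpha$ backwards, or has both an edge
strictly inside $\alpha$ and an edge strictly outside it. This relation depends
only on the edges of $\omega$ that touch $\alpha$, and it passes to sub-arcs of
$\omega$. Two compatible contours have nested or disjoint interiors.

Suppose that $\eta=b$ outside a finite set. Its contours, over all heights, form
a finite multiset of pairwise compatible contours, and
\[
\eta=b+\sum_\g\operatorname{sign}(\g)\mathbf 1_{\La_\g},\qquad
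\sum_{x\sim y}|\eta_x-\eta_y|=\sum_\g|\g| .
\]
Every such multiset arises in this way. Indeed, define $\eta$ by the first
formula and regard equal contours as nested. If the signs of the members
enclosing $\g$ add up to $k$, then $\g$ is a $(b+k+1)$-contour of $\eta$ when it
is positive, and a $(b+k)$-contour when it is negative. By the second formula
there are no other contours.

For a finite set $\cP$ of contours, let $P_\cP$ be the law on compatible
multisets from $\cP$ with weights $\prod e^{-\beta|\g|}$, and let $Z_\cP$ be its
partition function. If $V$ has no holes, then $\hat\pi^b_V$ is of this form.
Deleting a negative contour preserves compatibility and raises the surface. Hence
\begin{equation}\label{eq:del}
P(\text{the negative contours $\g_1,\dots,\g_k$ are present})
\le\prod_ie^{-\beta|\g_i|},
\end{equation}
with repetitions allowed, when $P$ is $\hat\pi$, $\pi$, or any $P_\cP$
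conditioned on lower bounds for the heights.

For $h>b$, let $U_h(\eta)$ be the set of sites that are not joined to infinity by
a path of heights less than $h$. It is the union of the interiors of the positive
$h$-contours. Let $D_h(\eta)$ be its component containing a fixed central site of
$\La$, or the empty set if there is none. Both sets increase with $\eta$ and
decrease with $h$. Under $\pi$ we put $D_0=\La$.

Condition $\pi$ on the event that $\g$ is a positive $h$-contour, or that
$D_h=\La_\g$, and on the heights outside $\g$. Across $\g$ one has
$|\eta_x-\eta_y|=|\eta_x-h|+|h-\eta_y|$. The law inside $\g$ is therefore
$\hat\pi^h_{\La_\g}$, conditioned on the floor and on $\eta\ge h$ along the inner
boundary. We refer to this as the \emph{Markov property}.

\subsection{Monotonicity and cluster expansion}
The four functions theorem \cite{AD} concerns nonnegative functions on a finite
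distributive lattice. It states that if
$f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$, then
$f_1(\cA)f_2(\cB)\le f_3(\cA\vee\cB)f_4(\cA\wedge\cB)$ for all sets $\cA,\cB$.
Here $\cA\wedge\cB=\{x\wedge y:x\in\cA,\,y\in\cB\}$, and $\cA\vee\cB$ is defined
in the same way.

Let $\nu'$ and $\nu$ be SOS measures on the same set, with floors that may vary
from site to site or be absent. Suppose that the boundary condition and the floor
of $\nu'$ are at least those of $\nu$. By convexity of $|\cdot|$ we have
$\nu'(\eta)\nu(\xi)\le\nu'(\eta\vee\xi)\nu(\eta\wedge\xi)$. Truncating the
heights and passing to the limit, we obtain
\begin{equation}\label{eq:AD}
\nu'(\cA)\,\nu(\cB)\le\nu'(\cA\vee\cB)\,\nu(\cA\wedge\cB)\le\nu(\cA\wedge\cB)
\end{equation}
for \emph{arbitrary} events. As special cases, $\nu'$ stochastically dominates
$\nu$, and $\nu$ satisfies the FKG inequality.

After summing over multiplicities, $P_\cP$ is a hard-core polymer model with
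activities $(e^{\beta|\g|}-1)^{-1}$, in which incompatible polymers touch. For
large $\beta$ the theorem of Koteck\'y and Preiss \cite{KP}, applied with size
functions $|\g|$ and $\frac34\beta|\g|$, gives
\begin{equation}\label{eq:KP}
\log Z_\cP=\sum_{\mathsf C\subset\cP}\varphi(\mathsf C),\qquad
\sum_{\mathsf C\text{ touching }v}|\varphi(\mathsf C)|\,
e^{\beta|\mathsf C|/2}\le1\quad\text{for every dual vertex }v .
\end{equation}
The \emph{clusters} $\mathsf C$ are finite sets of contours with connected union,
and $|\mathsf C|$ is their total length. The function $\varphi$ is translation
invariant and does not depend on $\cP$. We define the weight of an arc or contour
by
\begin{equation}\label{eq:q}
q(\omega)=e^{-\beta|\omega|}\,
\hat\pi(\text{all contours are compatible with }\omega)
=\exp\Big(-\beta|\omega|-\sum_{\mathsf C\not\sim\omega}\varphi(\mathsf C)\Big),
\end{equation}
where $\mathsf C\not\sim\omega$ means that some member of $\mathsf C$ is
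incompatible with $\omega$. If $|\omega|\le L^2$ and $\omega_1,\dots,\omega_k$
are sub-arcs of $\omega$ at mutual distance at least $r$, then
\begin{equation}\label{eq:split}
q(\omega)\le2\,e^{-\beta(|\omega|-\sum_i|\omega_i|)}\prod_iq(\omega_i).
\end{equation}
To see this, require compatibility only with the $\omega_i$, which enlarges the
event in \eqref{eq:q}. A cluster touching two of them has length at least $r$,
and such clusters contribute $o(1)$ in total.

\subsection{Peierls estimates}
Suppose that $P$ satisfies \eqref{eq:del} and that $b=0$. If $\eta_x\le-m$, then
$m$ negative contours surround $x$. One such contour has length $4$, and the
others have total weight at most $z=5e^{-6\beta}$. Thus, for $m\ge1$ and
$x\ne y$,
\begin{equation}\label{eq:spike}
\begin{gathered}
P(\eta_x\le-m)\le\sum_{i\le m}z^ip_{m-i}\le(1+\e_\beta)p_m,\\
P(\eta_x,\eta_y\le-m)\le4\sum_{i\le m}z^ip_{m-i}^2\le e^{-5\beta m}.
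\end{gathered}
\end{equation}
In the second line $i$ counts the contours around both sites. If no such contour
is allowed, the bound improves to $4p_m^2$. Lowering $\eta_0$ by one increases
the energy by at most $4$, so $\hat\pi(\eta_0\le-m)/p_m$ is nondecreasing in
$m\ge0$. Hence $c_\infty$ exists and $|c_\infty-1|\le\e_\beta$.

\begin{lemma}\label{lem:peierls}
Let $h\ge1$, and call an $h$-contour \emph{short} if its length is at most
$1/p_h$.
\begin{enumerate}[(i)]
\item Given contours $\g_i$ with disjoint interiors are all positive $h$-contours
with $\pi$-probability at most
$\prod_i\exp(-\beta|\g_i|+(1+\e_\beta)p_h|\La_{\g_i}|)$.
\item For $E\subset\La$, the short $h$-contours surround more than $|E|/\beta$
sites of $E$ with $\pi$-probability at most $2\exp(-p_h|E|/(3\beta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the Markov property, monotonicity, FKG and \eqref{eq:spike}, the
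conditional probability that $\eta\ge1$ inside all the $\g_i$ is at least
$\prod_i\exp(-(1+\e_\beta)p_h|\La_{\g_i}|)$. On that event we may lower the
interiors by one. This map is injective and multiplies the weight by
$\prod_ie^{\beta|\g_i|}$.

(ii) Fix a sign, and let $N$ count the sites of $E$ inside the outermost short
$h$-contours of that sign. Short contours satisfy $p_h|\La_\g|\le|\g|/16$. By (i)
or \eqref{eq:del}, and the inequality $e^x-1\le xe^x$,
\[
\pi(e^{p_hN})\le\prod_\g\Big(1+p_h|\La_\g\cap E|\,e^{-(\beta-2)|\g|}\Big)
\le\exp(e^{-\beta}p_h|E|).
\]
Apply Markov's inequality at $N=|E|/(2\beta)$.
\end{proof}

Let $\cS$ be the event that no arc of length $r$ has half or more of its steps on
negative contours.

\begin{lemma}\label{lem:meet}
On a domain of at most $L^4$ sites, $\cS$ holds w.h.p.\ under any measure
satisfying \eqref{eq:del}. If $\eta,\xi\in\cS$ and
$X^{+r}\subset U_h(\eta)\cap U_h(\xi)$, then $X\subset U_h(\eta\wedge\xi)$.
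\end{lemma}
\begin{proof}
If a given arc violates $\cS$, the negative contours that share a step with it
have total length at least $r/2$. This has probability at most
$e^{-\beta r/4}\prod_\g(1+e^{-\beta|\g|/2})\le e^{r-\beta r/4}$, where the
product is over the contours meeting the arc. Now sum over the $CL^44^r$ relevant
arcs.

Suppose that a path with $\eta\wedge\xi<h$ joins $X$ to infinity. Each of its
sites in $X^{+r}$ lies inside a negative contour of $\eta$ or of $\xi$. The union
of the interiors of all these contours thus has a component of diameter at least
$r$. Its outer boundary contains an arc of length $r$ with every step on a
negative contour of $\eta$ or of $\xi$. One of the two configurations therefore
violates $\cS$.
\end{proof}

\subsection{Entropic repulsion}
In this subsection and the next, $h=H-n$ with $n\ge0$ fixed, so that
$p_h\asymp1/L$.

\begin{lemma}\label{lem:area}
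There are numbers $\bar p_m=(c_\infty+o(1))p_m$, for $m\in\{h,h+1\}$, with the
following property. Let $\cP$ consist of small contours, let $|W|\le CL^2$, and
let $m_x\in\{h,h+1\}$ for $x\in W$. Call $x\in W$ \emph{regular} if the box
$\{x\}^{+3r}$ lies in $W$, the function $m$ is constant on it, and $\cP$ contains
every small contour with interior in it. If $N$ sites of $W$ are not regular,
then, with $b=0$,
\[
\log P_\cP(\eta_x>-m_x\text{ for all }x\in W)
=-\sum_{x\in W}\bar p_{m_x}+O(r^2+N/L).
\]
\end{lemma}
\begin{proof}
Order the sites lexicographically and set
\[
\bar p_m=\hat\pi\big(\eta_0\le-m,\ \eta_y>-m\text{ for all $y<0$ with
}|y|\le r\big).
\]
By \eqref{eq:spike}, $\bar p_m=(c_\infty+o(1))p_m$. Let $B_x=\{\eta_x\le-m_x\}$.
Let $G_1,G_2,G_3$ be the events that no $B_y$ occurs among the sites $y<x$ of $W$
with $|y-x|$ in $(0,r]$, $(r,5r]$, $(5r,\infty)$ respectively. The probability in
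the statement is $\prod_x(1-P_\cP(B_x\mid G_1\cap G_2\cap G_3))$. Each
conditional probability is $O(1/L)$ by \eqref{eq:spike}. No small contour
surrounds two sites at distance more than $r$, so \eqref{eq:spike} for
$P_\cP(\cdot\mid G_3)$ also gives
\[
P_\cP(B_x\mid G_1\cap G_2\cap G_3)=P_\cP(B_x\cap G_1\mid G_3)+O(r^2/L^2).
\]
It remains to show that the first term on the right is
$\bar p_{m_x}+O(e^{-r})$ when $x$ is regular.

Condition on the contours that surround a site at distance more than $5r$ from
$x$. They determine $G_3$. The remaining contours have a law $P_{\cP'}$, where
$\cP'$ still contains all small contours in $\{x\}^{+3r}$. The event
$B_x\cap G_1$ is determined by the small contours whose interior meets
$\{x\}^{+r}$. The probability of a given configuration of these is its weight
times a ratio of partition functions. By \eqref{eq:KP}, this ratio is the same
under $P_{\cP'}$ and $\hat\pi$ up to clusters of length at least $r$, that is, up
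to a factor $1+O(e^{-r})$. Finally, under $\hat\pi$ a macroscopic contour
surrounds a site of $\{x\}^{+r}$ with probability $O(e^{-r})$.
\end{proof}

The area tilt at level $h$ is
\[
\mu=\bar p_h-\bar p_{h+1}=(1+o(1))\,e^{4\beta n}\lambda(L)/L .
\]

\begin{definition}
A \emph{reference measure} at level $h$ is an SOS measure $\nu$ on a set $D$ of
at most $L^4$ sites, with the following properties. The floor at $0$ is imposed
only on a set $W\subset D$, where $|W|\le CL^2$ and $|\partial W|\le CLr^2$. Each
component of $D^c$ has diameter at least $r$ and carries a constant boundary
condition. The value $b$ at infinity is $h-1$ or $h$.

A contour $\g$ is \emph{admissible} if $r\le|\g|\le Lr$, its distance from $D^c$
is at least $r$, and the function
$\phi_\g=b+\operatorname{sign}(\g)\mathbf 1_{\La_\g}$ takes values in
$\{h-1,h\}$ and agrees with the boundary condition. When the boundary condition
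is constant we also admit $\g=\emptyset$, with $q(\emptyset)=1$. Put
\[
V_\g=\{x\in W:\phi_\g(x)=h-1\},\qquad w(\g)=q(\g)\,e^{-\mu|V_\g|}.
\]
A contour $\alpha$ is \emph{subcritical} for $\g$ if
$p_h|\La_\alpha\cap V_\g|+p_{h+1}|\La_\alpha\cap W|\le\beta|\alpha|/4$.
\end{definition}

\begin{proposition}\label{prop:one}
Let $\cM$ be the multiset of macroscopic contours. For every reference measure
there is $\kappa>0$ such that, for all admissible $\g$,
\begin{gather*}
\nu(\cM=\{\g\})\ge\kappa\,w(\g)\,e^{-Cr^4},\\
\nu(\cM\text{ consists of $\g$ and of contours subcritical for }\g)
\le\kappa\,w(\g)\,e^{Cr^4}.
\end{gather*}
Moreover, the $\nu$-probability that some contour is longer than $Lr$ is at most
$\kappa e^{-Lr}$.
\end{proposition}
\begin{proof}
No contour cuts a component of $D^c$, so the small contours that can occur are
those with interior in $D$. Let $\cP$ be their set, and let $\cP(\cM)$ consist of
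those compatible with all of $\cM$. For $\cM$ consistent with the boundary
condition,
\[
\nu(\cM)=Z^{-1}\,e^{-\beta|\cM|}\,\frac{Z_{\cP(\cM)}}{Z_\cP}\,
P_{\cP(\cM)}(\text{the floor is respected on }W),
\]
where $|\cM|$ is the total length and $Z$ is a constant. Take
$\kappa=Z^{-1}e^{-\bar p_{h+1}|W|}$. The last two factors above are at most $1$
and $Z^{-1}\le\kappa e^{CL}$, which gives the final assertion.

For $\cM=\{\g\}$ we have
$e^{-\beta|\g|}Z_{\cP(\cM)}/Z_\cP=(1+o(1))q(\g)$ by \eqref{eq:KP}.
Lemma~\ref{lem:area} with $m=\phi_\g+1$ shows that the last factor is
$\exp(-\bar p_{h+1}|W|-\mu|V_\g|+O(r^4))$. This proves the lower bound.

If $\cM$ has further members $\alpha$, then $Z_{\cP(\cM)}$ only decreases. We
drop the floor in their interiors before applying Lemma~\ref{lem:area}. Each
$\alpha$ creates at most $Cr^2|\alpha|$ irregular sites, so a subcritical one
multiplies the bound by at most
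$e^{-\beta|\alpha|+\beta|\alpha|/2+o(|\alpha|)}$. The sum of the resulting
products over all multisets of macroscopic contours is $1+o(1)$.
\end{proof}

\subsection{Comparison with test contours}
\begin{proposition}\label{prop:compare}
Let $1\le j\le h$, and let $D\neq\emptyset$ be a possible value of $D_{j-1}$. Let
$\nu$ be a reference measure on $D$ with boundary condition $h-1$, for which
every contour is subcritical for $\emptyset$. Let $X$ be a connected set of
diameter at least $r$, and let $\cT$ be a family of admissible contours that
surround $X^{+r}$, with $w(\cT)\ge e^{-CL}$. Given a set $Y$, let $\cC$ be the
family of admissible contours that surround $X$ but not all of $Y$. Then
\[
\pi\big(X^{+r}\subset D_j,\ Y\not\subset D_j,\ \cS\bigm|D_{j-1}=D\big)
\le e^{Cr^4}\,\frac{w(\cC)}{w(\cT)}+e^{-L}.
\]
\end{proposition}
\begin{proof}
Let $\eta'=\eta+h-j$ on $D$ and $\eta'=h-1$ elsewhere. The contours of $\eta'$
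are those of $\eta$ nested in $\partial D$. By the Markov property,
\eqref{eq:AD} applies with $\nu'$ the conditional law of $\eta'$. Let $\cA$ be
the set of values of $\eta'$ on the event in the statement. Let $\cB$ be the
event that $\cS$ holds and $\cM=\{\g\}$ for some $\g\in\cT$. Since
$\nu(\cdot\mid\cM=\{\g\})$ satisfies \eqref{eq:del}, Lemma~\ref{lem:meet} and
Proposition~\ref{prop:one} give $\nu(\cB)\ge\frac12\kappa\,w(\cT)e^{-Cr^4}$.

Take $\eta'\in\cA$ and $\xi\in\cB$. By Lemma~\ref{lem:meet}, $X$ lies in a
component of $U_h(\eta'\wedge\xi)$. By monotonicity of $U_h$, this component is
contained both in $D_j(\eta)$ and in the interior of the macroscopic contour of
$\xi$. Its boundary therefore belongs to $\cC$ or is longer than $Lr$. Hence
$\nu(\cA\wedge\cB)\le\kappa(w(\cC)e^{Cr^4}+e^{-Lr})$, and \eqref{eq:AD}
concludes the proof.
\end{proof}

\section{Surface tension and variational problem}

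\subsection{A single arc}
Let $\|x\|=\max_{u\in K}u\cdot x$, let $\len$ denote length in this norm, and let
$\vec\omega$ be the displacement of an arc $\omega$. The following proposition is
proved in the appendix.

\begin{proposition}\label{prop:OZ}
The body $K$ has the symmetries of the square, its boundary is analytic with
positive curvature, and
$[-\beta+1,\beta-1]^2\subset K\subset[-\beta-1,\beta+1]^2$. For
$u\in\partial K$, the measure $q(\omega)e^{u\cdot\vec\omega}$ on arcs from a
given vertex equals
\begin{equation}\label{eq:renewal}
\m_0+\sum_{N\ge0}\m_-\circ\m^{\circ N}\circ\m_+ ,
\end{equation}
where $\circ$ denotes concatenation. The integral of $e^{|\omega|}$ under each of
$\m_0,\m_\pm,\m$ is at most $C$, and $\m_\pm$ give mass one to the trivial arc.
The measure $\m$ is a probability. Under it, $\vec\omega$ is aperiodic, lies in
an open half-plane through $0$, and has mean $v\ne0$ equal to an outer normal to
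$K$ at $u$. These laws form a compact family as $u$ varies.
\end{proposition}

In particular $\|\cdot\|$ is a strictly convex norm, and
\begin{equation}\label{eq:quad}
\|(x,y)\|\le\sigma x+Cy^2/x\quad(|y|\le x),\qquad
\cL(\lambda)\supset Q^{-2/\lambda}.
\end{equation}
The random walk with steps $\vec\omega$ visits each point at most once. Choosing
$u$ with $u\cdot x=\|x\|$, we get
\begin{equation}\label{eq:two}
\sum_{\omega:\,\vec\omega=x}q(\omega)\le Ce^{-\|x\|}.
\end{equation}

For lower bounds, surround the dual vertices $x$ and $y$ by boxes of radius
$r^3$. A \emph{link} from $x$ to $y$ is an arc of length at most $C|y-x|$ from
the first box to the second that meets them only at its endpoints. We also
require that each of its points be within $Cr\sqrt s$ of the segment $[x,y]$,
where $s$ is the distance from the point to $\{x,y\}$.

Let $\Pi$ be a simple oriented polygon with a bounded number of dual vertices and
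with diameter $\ell\in[\sqrt L,3L]$. Assume that its sides have length at least
$c\ell$, that adjacent sides form angles of at least $\pi/3$, and that other
pairs of sides are at distance at least $c\ell$. A \emph{test contour} along
$\Pi$ is obtained by choosing a link for each side and joining consecutive links
by a shortest lattice path in their common box. Since $r\sqrt s=o(s)$ for
$s\ge r^3$, the links are at mutual distance at least $r$, and the result is
indeed a contour.

\begin{lemma}\label{lem:test}
If $L^{1/3}\le|y-x|\le3L$, the links from $x$ to $y$ have $q$-weight at least
$L^{-2}e^{-\|y-x\|}$. The test contours along $\Pi$ have $q$-weight at least
$\exp(-\len\Pi-Cr^3)$.
\end{lemma}
\begin{proof}
Choose $u\in\partial K$ with $u\cdot(y-x)=\|y-x\|$, so that $v$ points along
$y-x$. Concatenate $N=\lfloor|y-x|/|v|\rfloor$ independent pieces of law $\m$,
with partial displacements $S_i$. By the local central limit theorem \cite{BR},
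$S_N=y-x$ with probability at least $c/N$. Outside an event of probability
$e^{-cr}$, every piece has length at most $r$, the total length is at most $CN$,
and $|S_k-S_i-(k-i)v|\le r\sqrt{k-i}$ for all $i<k$. When all this holds, the
part of the arc between its last visit to the first box and its next visit to the
second is a link. By \eqref{eq:split}, discarding the two ends loses at most a
constant factor in total weight. This proves the first claim.

A cluster of length less than $r$ that avoids the joining paths touches at most
one link. By \eqref{eq:KP} and \eqref{eq:q}, the weight of a test contour is thus
at least $e^{-Cr^3}$ times the product of the weights of its links.
\end{proof}

\subsection{The variational problem}
Consider closed curves $\chi$ in the plane whose convex hull contains
$Q^{-1/4}$. They need not be simple or contained in $Q$. Set
\[
\cF_\lambda(\chi)=\lambda\,|Q\cap\conv\chi|-\len\chi,\qquad
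f(\lambda)=\frac{(\lambda-2\sigma)^2-|K|}{\lambda}.
\]

\begin{lemma}\label{lem:var}
If $\lambda<\lambda_c$, then $\sup\cF_\lambda<0$. If $\lambda>\lambda_c$, then
$\cF_\lambda(\partial\cL(\lambda))=f(\lambda)>0$, and for each $\delta>0$ the
supremum of $\cF_\lambda$ over the curves not contained in
$(\partial\cL(\lambda))^{+\delta}$ is less than $f(\lambda)$.
\end{lemma}
\begin{proof}
Let $B=Q\cap\conv\chi$. Then $\len\chi\ge\len\partial B$. As the norm is strictly
convex, equality forces $\chi\subset\partial B$. For $t$ up to the inradius $t_*$
of $B$ relative to $K$, let $B_t=\{x:x+tK\subset B\}$. Perimeter is monotone and
additive under Minkowski sums, and $\len\partial K=2|K|$ (see \cite{Sch}). Hence
$\len\partial B_t\le\len\partial B-2t|K|$, and the coarea formula gives
\[
|B|=|B_t|+\int_0^t\len\partial B_s\,ds\le|B_t|+t\len\partial B-t^2|K| .
\]
Let $\lambda\ge\lambda_c$, so that $f(\lambda)\ge0$. If $t_*<1/\lambda$, take
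$t=t_*$. Then $|B_t|=0$, so $\cF_\lambda(\chi)<0$. Otherwise take $t=1/\lambda$.
Since $B_t\subset Q_t$, a square of side $1-2\sigma t$, we get
$\cF_\lambda(\chi)\le f(\lambda)$. Equality holds for the boundary of
$\cL(\lambda)=Q_t+tK$. Conversely, equality forces $B_t=Q_t$ and
$\len\partial B=\len\partial Q_t+2t|K|$, hence $B=\cL(\lambda)$ and
$\chi\subset\partial\cL(\lambda)$. The statement about the supremum follows from
the Arzel\`a--Ascoli theorem and the lower semicontinuity of length.

Finally, $f(\lambda_c)=0$. For $\lambda<\lambda_c$ this gives
$\cF_\lambda\le\cF_{\lambda_c}-(\lambda_c-\lambda)/4\le-(\lambda_c-\lambda)/4$.
\end{proof}

\begin{proposition}\label{prop:LD}
Let $R$ be a square of side $\ell\in[L/2,2L]$, which we identify with $\ell Q$,
and suppose that $\mu\ell\to\lambda\in(0,\infty)$. Let
$t\le\frac1{10}\min(\beta/\mu,\ell)$, let $\cC$ be the family of positive
contours that surround $R^{-t}$, and put
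$z(\g)=q(\g)e^{\mu|\La_\g\cap R|}$.
\begin{enumerate}[(i)]
\item If $\lambda<\lambda_c$, then $z(\cC)\le e^{-c\ell}$.
\item If $\lambda>\lambda_c$ and $\delta>0$, the members of $\cC$ that leave the
$\delta\ell$-neighborhood of $\ell\,\partial\cL(\lambda)$ have $z$-weight at most
$e^{(f(\lambda)-c_\delta)\ell}$, for some $c_\delta>0$.
\item If $\lambda>\lambda_c$ and $\e>0$, there are $\e'>0$ and families
$\cT^\pm$ of test contours with $z(\cT^\pm)\ge e^{(f(\lambda)-\e)\ell}$. Their
members wind around the center of $R$ at distance between $\e'\ell$ and $\e\ell$
from $\ell\,\partial\cL(\lambda)$, outside it for $\cT^+$ and inside it for
$\cT^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (iii), apply Lemma~\ref{lem:test} to a fine polygonal approximation of a
slight dilation or contraction of $\cL(\lambda)$.

In (i) and (ii), the contours longer than $C_0L$ contribute at most $e^{-L}$ if
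$C_0$ is large. Cut any other $\g\in\cC$ into at most $C\sqrt L$ consecutive arcs
of length at most $\sqrt L$. A \emph{chain} is a choice of at most one sub-arc
from each of them such that, in cyclic order, each chosen sub-arc ends within
distance $r$ of the start of the next. Filling the gaps by segments turns a chain
into a closed curve. Among the chains with nonzero winding number about the
center of $R$, of which $\g$ is one, choose $(\omega_i)$ with $\sum|\omega_i|$
minimal.

Suppose that an inner vertex of $\omega_i$ were within distance $r$ of another
$\omega_k$. A jump between the two would split the chain into two shorter chains
whose winding numbers add up to the original one, contradicting minimality. Thus
\eqref{eq:split} applies to the $\omega_i$ with their first and last steps
removed.

Let $\Pi$ be the polygon through the endpoints of the $\omega_i$. Let $\omega_i'$
be the omitted arcs of $\g$, and let $E$ be their total length. The set
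$B=(\conv\Pi)^{+2\sqrt L}$ contains the chain and $R^{-t}$. A site of
$\La_\g\setminus B$ has winding number zero for the chain, so it has nonzero
winding number for some $\omega_i'$ closed by its segment. That curve lies in a
square of side $|\omega_i'|$, which has at most $4t|\omega'_i|$ sites in
$R\setminus R^{-t}$. Therefore
\[
\mu|\La_\g\cap R|\le\mu\,|R\cap\conv\Pi|+0.4\,\beta E+o(L).
\]
Now fix $\Pi$. Sum over the $\omega_i$ using \eqref{eq:two}, and over each
$\omega_i'$ using $\sum_\omega e^{-\beta|\omega|/2}\le2$. The gaps have total
length $O(r\sqrt L)$. Hence the contours with polygon $\Pi$ and $E\ge E_0$
contribute at most
\[
\exp\big(\ell\,\cF_\lambda(\Pi/\ell)-\beta E_0/10+o(L)\big).
\]
There are $e^{o(L)}$ polygons, so (i) follows from Lemma~\ref{lem:var}. So does
(ii), because in that case either $E\ge\delta\ell/2$ or $\Pi/\ell$ leaves the
$\delta/3$-neighborhood of $\partial\cL(\lambda)$.
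\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\subsection{One macroscopic contour at each height}
For $1\le h\le H$ define
\[
t_h=\tfrac1{100}\min(\beta/p_h,L),\qquad S_h=\La^{-t_h}.
\]

\begin{proposition}\label{prop:apriori}
Under $\pi$, w.h.p.\ there is no macroscopic negative contour, and the following
holds for all $h\ge1$. There is at most one macroscopic $h$-contour; there is one
if $h<H$ and none if $h>H$. When it exists, it is the boundary of $D_h$ and has
length at most $5L$. If in addition $p_h\le L^{-1/2}$, it surrounds $S_h$.
\end{proposition}

\begin{lemma}\label{lem:raise}
Let $Y\subset R\subset\La$, $h\ge1$ and $N\in\mathbb R$. Consider the event that
$\eta_x<\eta_y$ for all nearest neighbors $x\in R\setminus Y$ and $y\in Y$, and
that at least $N$ sites of $R\setminus Y$ have height less than $h$. Its
$\pi$-probability is at most
\[
h\exp\big(\beta|\partial R|-\beta|\partial Y|-0.9\,p_hN\big).
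\]
\end{lemma}
\begin{proof}
Let $N_j$ count the sites of $R\setminus Y$ at height $j$. For some $0\le j<h$ we
have $p_{j+1}N_j\ge0.95\,p_hN$, since otherwise $\sum_{j<h}N_j<N$. Fix this $j$.
Raise $R\setminus Y$ by one, which adds at most $|\partial R|-|\partial Y|$ to
the energy. Then send any subset of the $N_j$ sites to height $0$, which adds at
most $4(j+1)$ per site. The image determines the subset, as its set of zeros in
$R\setminus Y$, and hence determines $\eta$. The sum over subsets gains a factor
$(1+p_{j+1})^{N_j}\ge e^{0.9p_hN}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By FKG, $\hat\pi^0_\La(\eta\ge0)\ge2^{-L^2}$. With \eqref{eq:spike} and symmetry,
this shows that $\max\eta\le L^2$ w.h.p. So it suffices to treat a single
$h\le L^2$, with uniform bounds. Write $p=p_h$ and
$t=\lfloor\sqrt\beta/p\rfloor$. By \eqref{eq:del}, w.h.p.\ no negative contour
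has length $r/2$ or more.

\smallskip\noindent\emph{Step 1: first bounds.}
Let $R_\g$ be the bounding rectangle of $\g$, with sides $a_1\ge a_2$. W.h.p.\
every macroscopic positive $h$-contour satisfies
\[
p|\La_\g|\ge0.9\,\beta|\g|,\qquad
|\partial R_\g|\le|\g|\le(1+3/\beta)|\partial R_\g| .
\]
Indeed, a given $\g$ violating the first bound has probability at most
$e^{-\beta|\g|/20}$ by Lemma~\ref{lem:peierls}(i). One violating the last has
probability at most $he^{-2|\g|}$, by Lemma~\ref{lem:raise} with $R=R_\g$,
$Y=\La_\g$ and $N=0$. It follows that
\[
3.6\,\beta\le pa_1\le pL,\qquad r\le|\g|\le5a_1 .
\]
In particular $h\le H$. Also, $\g$ is not inside another positive $h$-contour,
since a negative contour of length at least $|\partial R_\g|\ge r/2$ would
separate them.

\smallskip\noindent\emph{Step 2: w.h.p.\ $a_2\ge L-2t$.}
If not, we can attach to a long side of $R_\g$ an $a_1\times t$ rectangle
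$E\subset\La$. Let $R=R_\g\cup E$. By Lemma~\ref{lem:peierls}(ii) and a union
bound over rectangles, we may assume that short $h$-contours surround at most
$|E|/\beta$ sites of $E$. Consider the positive $h$-contours that are not short
and whose interior meets $E$. Let $Y'$ be the part of $R$ that they surround, and
let $u=|\partial Y'|$. The set $Y'$ is neither adjacent to $\La_\g$ nor meets it,
and it meets at most $u$ of the $a_1$ lines of length $t$ that make up $E$. So
Lemma~\ref{lem:raise} applies with $Y=\La_\g\cup Y'$ and
$N=(1-1/\beta)a_1t-ut$. Since $2\beta t\le pa_1t/1.8$, the probability of a given
pair $(\g,Y')$ is at most
\[
h\exp\big(2\beta t-\beta u-0.89\,pa_1t+\sqrt\beta\,u\big)
\le h\exp\big(-0.3\sqrt\beta\,a_1-\beta u/2\big).
\]
Each boundary loop of $Y'$ either touches $\partial R$, or is longer than $1/p$
and surrounds a site of $E$. Hence
$\sum_{Y'}e^{-\beta u/2}\le\exp(|\partial R|+|E|e^{-1/p})\le e^{6a_1}$. As
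$a_1\ge|\g|/5$, the sum over $\g$ is at most $e^{-cr}$.

\smallskip\noindent\emph{Step 3: uniqueness.}
We have $2t\le L/\sqrt\beta$. Two macroscopic $h$-contours would therefore have
disjoint interiors and total length $k\ge6L$. By Lemma~\ref{lem:raise} with
$R=\La$ and $N=0$, a given such pair has probability at most $he^{-\beta k/3}$.
The sum over pairs is negligible.

\smallskip\noindent\emph{Step 4: existence and area.}
Let $p\le L^{-1/2}$, so that small contours are short. Let $Y$ be the interior of
the macroscopic $h$-contour, or $Y=\emptyset$ if there is none. By
Lemma~\ref{lem:peierls}(ii), w.h.p.\ at least $N=|\La\setminus Y|-L^2/\beta$
sites of $\La\setminus Y$ are below $h$. Lemma~\ref{lem:raise} with $R=\La$ and a
union bound over $Y$ show that w.h.p.
\[
0.9\,pN\le\beta(4L-|\partial Y|)+2|\partial Y|+L .
\]
For $Y=\emptyset$ this forces $pL<5\beta$. So the contour exists whenever
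$pL\ge5\beta$, and in particular for $h=H-1$.

For $Y=\La_\g$ we have $4L-|\g|\le8t$ and $1/p\le L/(3\beta)$. We obtain
$|\La\setminus Y|<\e^2L^2$ and $|\g|\le(4+\e)L$ with $\e=\e_\beta$. Thus $\g$
crosses all but $\e L$ rows, and all but $\e L$ columns, within $\e L$ of both
ends. This accounts for all but $5\e L$ of its steps. So $\g$ stays within
$6\e L$ of $\partial\La$, and it surrounds $\La^{-L/1000}$.

\smallskip\noindent\emph{Step 5: the square $S_h$.}
Still with $p\le L^{-1/2}$, let $\ell=\lceil5\beta/p\rceil$. If $\ell>L$, then
$L/1000\le t_h$ and we are done. Otherwise apply Step 4 to the model with floor
and zero boundary condition on each $\ell\times\ell$ square in $\La$. These
models are dominated by $\pi$, and $\log\ell\asymp\log L$. So w.h.p.\ $U_h$
contains the union of their inner squares, which is
$\La^{-\ell/1000}\supset S_h$.

Finally, for every $h<H$ we have $D_h\supset D_{H-1}$, so the boundary of $D_h$
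is macroscopic.
\end{proof}

From now on assume that $\lambda(L)\to\lambda_\star$, and write $h=H-n$, so that
$\mu L\to\lambda_n$. Note that $\lambda_n>2\lambda_c$ for $n\ge1$. Let $R_s$ be
the square of side $sL$ concentric with $\La$. Let $\Delta_n(s)$ be the union of
the translates of $(L/\lambda_n)K$ inside $R_s$; it is a copy of
$sL\,\cL(s\lambda_n)$. These sets increase with $n$ and $s$. By \eqref{eq:quad},
\begin{equation}\label{eq:inner}
\Delta_n(s)\supset R_s^{-t_h}\qquad\text{if $s\le1$ and }s\lambda_n>\lambda_c .
\end{equation}
Let $\bar\La=\{0,\dots,L+1\}^2$, and let $\La'$ be the concentric box of side
$L^2$.

\subsection{Absence of a macroscopic $H$-contour when
$\lambda_\star<\lambda_c$}\label{sec:absent}
Let $\nu$ be the reference measure at level $H$ on $\La'$, with boundary
condition $H-1$ and $W=\bar\La$. Given the heights outside $\La$, it dominates
$\pi$. Hence $\pi(D_H\supset S_H)\le\nu(D_H\supset S_H)$. A positive contour $\g$
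around $S_H$ is admissible unless it is longer than $Lr$. By \eqref{eq:iso} and
$p_{H+1}L\le1$, every contour is subcritical for it. Moreover
$w(\g)=w(\emptyset)z(\g)$ with $R=\bar\La$. Propositions~\ref{prop:one}
and~\ref{prop:LD}(i) give
\[
\nu(D_H\supset S_H)\le\frac{\nu(D_H\supset S_H)}{\nu(\cM=\emptyset)}
\le e^{Cr^4}z(\cC)+e^{-L}\le e^{-cL}.
\]
By Proposition~\ref{prop:apriori}, w.h.p.\ there is no macroscopic $H$-contour.

\subsection{Growth of droplets, and existence when $\lambda_\star>\lambda_c$}
\begin{lemma}\label{lem:growth}
Let $s\in(\frac12,1)$ with $s\lambda_n>\lambda_c$, and suppose that w.h.p.\
$D_{h-1}\supset\Delta_n(s)$. Then, for each $s'<s$ close to $s$, w.h.p.\
$D_h\supset\Delta_n(s')$.
\end{lemma}
\begin{proof}
Condition on $D_{h-1}=D$, where $D\supset\Delta_n(s)$ and $|\partial D|\le5L$. We
use reference measures on $D$ with boundary condition $h-1$, and
Proposition~\ref{prop:LD} with $R=R_s$. The members of $\cT^-$ are then
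admissible.

We first show that w.h.p.\ $D_h\supset S_h$. For $n\ge1$ this is part of
Proposition~\ref{prop:apriori}. For $n=0$ it suffices to exclude the decreasing
event $\cA$ that all components of $U_H$ have diameter less than $r$. Take
$W=D\cap R_s$. By the Markov property, the conditional probability of $\cA$ is at
most $\nu(\cA)$. By \eqref{eq:del}, under $\nu$ there is w.h.p.\ no macroscopic
negative contour. If $\cA$ holds as well, then every contour has diameter at most
$r$ and is subcritical for $\emptyset$. By Proposition~\ref{prop:one},
\[
\nu(\cA)\le e^{-cr}+e^{Cr^4}\frac{w(\emptyset)}{w(\cT^-)}
=e^{-cr}+\frac{e^{Cr^4}}{z(\cT^-)} .
\]
The last term is at most $e^{-cL}$ if we choose $\e<f(s\lambda_\star)$ in
Proposition~\ref{prop:LD}(iii).

Now apply Proposition~\ref{prop:compare} with $j=h$ and
\[
X=R_s^{-2t_h},\qquad W=(D\cap R_s)\setminus X,\qquad Y=\Delta_n(s'),\qquad
\cT=\cT^- .
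\]
All contours are subcritical by \eqref{eq:iso}. We have $X^{+r}\subset S_h$, and
by \eqref{eq:inner} the test contours surround $X^{+r}$ when $\e$ is small. On
admissible contours around $X$, the weight $w$ is a constant multiple of $z$. A
contour that surrounds $X$ but not $Y$ meets $Y$, so it leaves the
$\delta L$-neighborhood of $\partial\Delta_n(s)$ for some $\delta>0$ depending on
$s-s'$. Taking $\e<c_\delta/2$, we get $w(\cC)/w(\cT)\le e^{-cL}$. Since $\cS$
holds w.h.p., the lemma follows.
\end{proof}

\begin{proposition}\label{prop:growth}
If $\lambda_n>\lambda_c$, then for each $s<1$ close to $1$, w.h.p.\
$D_{H-n}\supset\Delta_n(s)$.
\end{proposition}
\begin{proof}
Fix $s_1\in(s,1)$, and choose $n_1\ge n$ so large that
$S_{H-n_1-1}\supset R_{s_1}$. By Proposition~\ref{prop:apriori}, the hypothesis
of Lemma~\ref{lem:growth} holds for $n_1$ and $s_1$. Apply the lemma for
$n_1,n_1-1,\dots,n$ in turn, decreasing the parameter from $s_1$ to $s$ along the
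way.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm:1}}
By Proposition~\ref{prop:apriori}, w.h.p.\ the highest macroscopic contour is at
a height $h\in\{H-1,H\}$ and surrounds $S_h$, which has at least $0.95L^2$ sites.
A site of $S_h$ whose height is not $h$ lies inside a negative $h$-contour or a
positive $(h+1)$-contour. These contours are small, so by
Lemma~\ref{lem:peierls}(ii) there are w.h.p.\ at most $2L^2/\beta$ such sites.
Thus $E_h$ holds. To identify $h$, pass to subsequences along which the bounded
sequence $\lambda(L)$ converges, and use Section~\ref{sec:absent} or
Proposition~\ref{prop:growth} with $n=0$. \qed

\section{Local shape of macroscopic contours}

\subsection{Contours around a square}
Let $\sqrt L\le\ell\le L$, and let $X$ be the $2r$-neighborhood of the two
diagonals of $[-\ell,\ell]^2$. Fix a sign, and let $\cX$ be the family of
contours of that sign that surround $X$ and have length at most $8.1\ell$. Since
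$\sigma\le\beta+1$, the longer contours around $X$ satisfy
\begin{equation}\label{eq:long}
\sum e^{-\beta|\g|}\le e^{-8\sigma\ell-\ell}.
\end{equation}

Let $r^2\sqrt\ell\le d\le\ell/100$ and $\ell'=\ell+2r^3$. Let $\cT_d$ be the
family of test contours along the pentagon spanned by $[-\ell',\ell']^2$ and the
point $(0,-\ell'-d)$. They stay within $o(d)$ of its boundary and surround
$X^{+2r}$. By Lemma~\ref{lem:test} and \eqref{eq:quad},
\begin{equation}\label{eq:bump}
q(\cT_d)\ge\exp(-8\sigma\ell-Cd^2/\ell).
\end{equation}

The \emph{base} of a contour is its part in
$[-\ell/2,\ell/2]\times(-\infty,0]$.

\begin{lemma}\label{lem:square}
The base of each $\g\in\cX$ is contained in a single arc of $\g$ that stays in
the strip $|x_1|\le\ell$. We have $q(\cX)\le L^Ce^{-8\sigma\ell}$. This bound
gains a factor
\begin{enumerate}[(i)]
\item $e^{-cy^2/k}$ if the base is required to contain two points at horizontal
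distance at most $k$ and vertical distance at least $y$, where $y\le k\le\ell$;
\item $e^{-c\ell/y^2}$ if the base is required to lie in a horizontal strip of
height $y\ge1$.
\end{enumerate}
The constants here and in \eqref{eq:bump} depend only on $\beta$.
\end{lemma}
\begin{proof}
The contour has an arc $\omega$ that crosses the region
$\{|x_1|\le\ell,\ x_2\le-|x_1|\}$ from one vertical side to the other. It has
similar arcs in the three rotated regions. The four arcs avoid $X$, so they are
at mutual distance at least $r$. Each makes at least $2\ell$ steps in its
direction of crossing, which leaves at most $0.1\ell$ other steps in $\g$. Hence
$|\omega|\le2.1\ell$ and $\omega$ contains the base.

By \eqref{eq:split} and \eqref{eq:two}, the sum over the rest of $\g$ and over
the starting point of $\omega$ is at most $L^Ce^{-6\sigma\ell}$. The weight
$q(\omega)e^{2\sigma\ell}$ is given by \eqref{eq:renewal} with
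$u=(\pm\sigma,0)$. The term $\m_0$ contributes at most $Ce^{-2\ell}$, and only
$N\le3\ell$ occurs. It remains to bound, for each $N$, the probability of the
stated event for a concatenation of independent pieces. Their lengths have
exponential tails, and the $N$ middle pieces have a horizontal mean displacement
$v\ne0$.

(i) Outside an event of probability $L^Ce^{-y/4}$, all pieces are shorter than
$y/4$. Then some run of $i$ middle pieces moves by at most $2k$ horizontally and
by at least $y/2$ vertically. By Bernstein's inequality, the first has
probability at most $e^{-ck}$ if $i\ge4k/|v|$, and otherwise the second has
probability at most $2e^{-cy^2/k}$.

(ii) The steps of $\omega$ numbered from $0.6\ell$ to $1.4\ell$ belong to the
base. Let $\bar n$ be the mean length of a middle piece. Outside an event of
probability $e^{-c\ell}$, these steps include the pieces numbered from
$0.8\ell/\bar n$ to $1.2\ell/\bar n$. A centered walk with positive variance
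stays in an interval of length $y$ for that long with probability at most
$Ce^{-c\ell/y^2}$.
\end{proof}

\subsection{Closing a quarter of the gap}
\begin{proposition}\label{prop:gap}
There are $M,\delta_0>0$, depending only on $\beta$, such that the following
holds for every $\e>0$. Let $1\le j\le H$, $L^{1/3+\e}\le d\le\delta_0L$ and
$\ell=M\sqrt{dL}$, and let $(x,y)\in\La$ with $y\le L/3$. Put
$J=[x-2\ell,x+2\ell]$. Then w.h.p., uniformly in these parameters, the inclusions
\[
D_{j-1}\supset J\times[y-2d,2L/3],\qquad D_j\supset J\times[y,2L/3]
\]
imply that $D_j$ contains $Y=\{x\}\times[y-d/2,y]$.
\end{proposition}
\begin{proof}
Move the origin to $(x,y+4r+\ell)$, so that the second inclusion gives
$X^{+r}\subset D_j$. Apply Proposition~\ref{prop:compare} with $h=H$,
$\cT=\cT_d$, and the floor on
\[
W=[-\theta\ell,\theta\ell]\times[-\ell-0.8d,\,-\ell-0.7d],
\]
where $\theta\le1/10$ will be chosen below. By the first inclusion the test
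contours are admissible. They surround $W$, so $w=q$ on $\cT_d$. If $\delta_0$ is
small, all contours are subcritical by \eqref{eq:iso}.

Let $\g\in\cX$ fail to surround $Y$. Its base then has a point on the vertical
axis above height $-\ell-0.55d$. If $\g$ surrounds no site of $W$, then
$w(\g)=q(\g)e^{-\mu|W|}$. Otherwise its base also has a point with
$|x_1|\le\theta\ell$ below height $-\ell-0.7d$, and Lemma~\ref{lem:square}(i)
applies with $k=\theta\ell$ and vertical distance $d/10$. Write
$A=d^2/\ell$, and note that $\mu|W|\ge c\,\theta M^2A$ and $\ell\ge M^2A$. With
\eqref{eq:long} and \eqref{eq:bump} we obtain
\[
\frac{w(\cC)}{w(\cT_d)}\le L^Ce^{CA}
\big(e^{-c\theta M^2A}+e^{-cA/\theta}+e^{-M^2A}\big).
\]
Choose $\theta$ small, then $M$ large, and then $\delta_0$ small. The right side
is then at most $3L^Ce^{-A}$. Since $A\ge L^{3\e/2}/M$, this outweighs the factor
$e^{Cr^4}$.
\end{proof}

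\subsection{A level line cannot stay too close to the boundary}
\begin{proposition}\label{prop:away}
Fix $0<\e<1/6$, and let $\ell=\frac14L^{2/3-\e}$ and $y=2L^{1/3-\e}$. Given $x$,
let $\cA$ be the event that some component of $\{\eta\ge H\}\cap\La$ has diameter
at least $L/2$ and contains a path that crosses
$[x-\ell-1,x+\ell+1]\times[1,y]$ from left to right. Then
$\pi(\cA)\le e^{-cL^\e}$.
\end{proposition}
\begin{proof}
Let $\nu$ be the reference measure at level $H$ on $\La'$, with boundary
condition $H$ and $W=\bar\La$. We use negative contours around a square of side
$2\ell$ placed below $\La$, with the midpoint of its top side at $(x,-5r)$. The
setting of Lemma~\ref{lem:square} is rotated by a half-turn, so that the base and
the bump point towards $\La$. In coordinates centered at the square, let
$X'=X\cup([-\ell/2,\ell/2]\times[0,\ell])$.

Let $\cB$ be the event that $X'$ is surrounded by a circuit of sites outside
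$\La$ with heights less than $H$. It depends only on the heights outside $\La$,
given which $\nu$ dominates $\pi$. As $\cA$ is increasing,
\[
\pi(\cA)\le\nu(\cA\cap\cB)/\nu(\cB).
\]

Take $d=r^2\sqrt\ell$. Every $\g\in\cT_d$ surrounds the $2r$-neighborhood of
$X'$, which lies outside $\La$. If $\cM=\{\g\}$, the components of
$\{\eta\ge H\}$ inside $\g$ have diameter less than $r$, so $\cB$ holds by planar
duality. Also $\mu|V_\g|\le C\ell d/L\le Cr^2$. By Proposition~\ref{prop:one} and
\eqref{eq:bump},
\[
\nu(\cB)\ge\kappa\,e^{-8\sigma\ell-Cr^4}.
\]

By \eqref{eq:iso}, all contours are subcritical for $\emptyset$ and for each
$\g\in\cX$. The case of $\emptyset$ shows that $\kappa\ge e^{-Cr^4}$. On $\cB$
some negative $H$-contour $\g$ surrounds $X'$. By \eqref{eq:del} and
\eqref{eq:long}, the probability that $\g\notin\cX$ is at most
$e^{-8\sigma\ell-\ell}$.

Suppose that $\g\in\cX$ and that $\cA$ holds. The component in $\cA$ cannot cross
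$\g$ and is too large to be inside it, so the path lies outside $\g$. The central
column therefore meets the base between $X'$ and the path. The arc containing the
base cannot cross the path, so it stays below it. Thus the base lies in a strip
of height $y+6r$. By Proposition~\ref{prop:one} and Lemma~\ref{lem:square}(ii),
\[
\nu(\cA\cap\cB)\le\kappa\,e^{-8\sigma\ell+Cr^4}\big(e^{-c\ell/y^2}+e^{-\ell}\big).
\]
Since $\ell/y^2=L^\e/16$, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}

\subsection{Retreat of droplets}
\begin{proposition}\label{prop:retreat}
If $\lambda_n>\lambda_c$ and $\delta>0$, then w.h.p.\
$D_{H-n}\subset\Delta_n(1)^{+\delta L}$.
\end{proposition}
\begin{proof}
We argue by induction on $n$. Write $h=H-n$ and $\Delta=\Delta_n(1)$. Apply
Proposition~\ref{prop:LD} with $R=\bar\La$ and $R^{-t}=S_h$. Let $c_{\delta/2}$
be given by part (ii), and let $\cT^+$ and $\e'$ be given by part (iii) with
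$\e=c_{\delta/2}/2$.

We first cut out the levels above $h$. If $n=0$, put $T=\emptyset$. Otherwise
start from $S_{h+1}$, add the components of $\{\eta>h\}$ that meet it or are
adjacent to it, add all sites adjacent to the result, and fill the holes. Call
this set $T$. The event that $T$ equals a given set depends only on the heights
in that set, and $\eta\le h$ on the inner boundary of $T$.

Let $A=S_{h+1}\cup D_{h+1}$. On the event of Proposition~\ref{prop:apriori}, all
$(h+1)$-contours other than the boundary of $D_{h+1}$ are small. Hence
$T\supset A$, and $\partial T$ lies within distance $r$ of $\partial A$. By
\eqref{eq:inner} and the induction hypothesis (or Section~\ref{sec:absent}, if
$n=1$ and $\lambda_\star<\lambda_c$), w.h.p.
\[
T\subset\Delta^{+\e'L/4},\qquad|\partial T|\le CLr^2 .
\]

Condition on such a $T$ and on the heights in it. Let $\nu$ be the reference
measure on $\La'\setminus T$ with $W=\bar\La\setminus T$, and with boundary
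condition $h$ on $T$ and $h-1$ outside $\La'$. On $\La\setminus T$ it dominates
the conditional law of $\eta$. The events
\[
\cA=\{D_h\not\subset\Delta^{+\delta L}\},\qquad
\cB=\{D_h\supset\Delta^{+\e'L/2}\}
\]
are increasing functions of the set $\{\eta\ge h\}$. By domination and FKG, the
conditional probability of $\cA$ is at most $\nu(\cA\cap\cB)/\nu(\cB)$.

On $\cA\cap\cB$ the boundary $\g$ of $D_h$ surrounds $S_h$ and leaves
$\Delta^{+\delta L}$. It is admissible unless it is longer than $Lr$. We have
$V_\g=\bar\La\setminus\La_\g$, so $w$ is a constant multiple of $z$. Every
contour is subcritical for $\g$ by \eqref{eq:iso}, because $V_\g$ avoids $S_h$,
and either $W$ avoids $S_{h+1}$ or $p_{h+1}L\le1$. On the other hand, $\cB$ holds
whenever $\cM$ consists of a single member of $\cT^+$.
Propositions~\ref{prop:one} and~\ref{prop:LD} now give
$\nu(\cA\cap\cB)/\nu(\cB)\le e^{-cL}$.
\end{proof}

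\subsection{Conclusion: proof of Theorem \ref{thm:2}}
Part (a) is contained in Proposition~\ref{prop:apriori}, which also identifies
$\Gamma_n$ with the boundary of $D_{H-n}$. For part (b), choose $n_0$ so large
that $t_{H-n_0}/L$ and $2/\lambda_{n_0}$ are less than $\e/10$. For all
$n\ge n_0$ at once we have $S_{H-n_0}\subset D_{H-n}\subset\La$ w.h.p. Together
with \eqref{eq:quad}, this gives the claim for these $n$. For each of the
finitely many other $n$ with $\lambda_n>\lambda_c$,
Propositions~\ref{prop:growth} and~\ref{prop:retreat} show that $L^{-1}\Gamma_n$
winds around an arbitrarily thin annulus containing $\partial\cL(\lambda_n)$. If
$\lambda_\star<\lambda_c$, then $\Gamma_0$ is empty w.h.p.\ by
Section~\ref{sec:absent}. \qed

\subsection{Proof of Theorem \ref{thm:3}}
We start with the upper bound. Fix a small $\delta<\min(a,\delta_0)$, and put
\[
J_0=[aL,(1-a)L],\qquad g_j=\min\{\delta L,\ C(e^{4\beta j}+\sqrt L)\},\qquad
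y_j=1+2jL^{1/3+\e/2}.
\]
By Propositions~\ref{prop:apriori} and~\ref{prop:growth} and the nesting of the
$D_j$, w.h.p.\ $D_j\supset J_0\times[g_j,2L/3]$ for all $1\le j\le H$. We
construct intervals $J_0\supset J_1\supset\cdots$ such that w.h.p.
\[
D_j\supset J_j\times[y_j,2L/3].
\]
This is trivial for $j=0$. Assume it for $j-1$. Then $D_j$ contains
$J_{j-1}\times[y_{j-1}+g,2L/3]$ with $g=g_j$. Apply Proposition~\ref{prop:gap}
with $d=g/2$ in every column. It replaces $g$ by $3g/4$, at the price of
shortening the interval by $C\sqrt{gL}$ at each end. Repeat until
$g\le2L^{1/3+\e/2}$, and let $J_j$ be the interval that remains. The losses at
level $j$ form a geometric series, so the total loss over all levels is at most
\[
C\sum_{j\le H}\sqrt{g_jL}\le C\sqrt\delta\,\log(1/\delta)\,L+o(L).
\]
For small $\delta$ this is less than $a\e L$, and then $J_H\supset I$. We have
used Proposition~\ref{prop:gap} polynomially many times, so w.h.p.\
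$\sup_I\rho\le y_H<L^{1/3+\e}$.

For the lower bound we may decrease $\e$ below $1/6$ while keeping $I$ fixed. Let
$I'\subset I$ be an interval of length $L^{2/3-\e}$. W.h.p.\ $\Gamma_0$ surrounds
$I'\times\{L/2\}$, so one of its arcs crosses the strip over $I'$ below height
$L/2$. Suppose that $\rho\le L^{1/3-\e}$ on $I'$. The sites along the inner side
of $\Gamma_0$ form a connected set on which $\eta\ge H$, and this set realizes
the event of Proposition~\ref{prop:away} at the midpoint of $I'$. A union bound
shows that w.h.p.\ this happens for no $I'$. \qed

\appendix
\section{Proof of Proposition \ref{prop:OZ}}

In this appendix we \emph{define} $K$ as the closure of the convex set of $u$ for
which $\sum_\omega q(\omega)e^{u\cdot\vec\omega}<\infty$, the sum being over arcs
from a given vertex. At the end we check that its support function $\|\cdot\|$ is
$\beta\tau$.

\subsection{The renewal structure}
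We treat $u\in U=[-1,\beta+1]^2$; the other three quadrants are handled in the
same way. Call $x_1+x_2$ the \emph{time} of a point $x$. Each step goes forward
or backward in time by one.

Share each term $-\varphi(\mathsf C)$ in \eqref{eq:q} equally among the steps of
$\omega$ that touch $\mathsf C$. Let $\psi_k(e,\omega)$ be the amount that the
step $e$ receives from clusters of length $k\ge4$. It depends only on the part of
$\omega$ within $\ell^1$-distance $k$ of the midpoint of $e$, and
$|\psi_k|\le2e^{-\beta k/2}$. Following \cite{DKS}, we make these terms positive
by setting $\psi_k'=\psi_k+3e^{-\beta k/2}$ and
$\beta'=\beta+3\sum_{k\ge4}e^{-\beta k/2}$. Then
\[
q(\omega)=e^{-\beta'|\omega|}\prod_{e,k}\big(1+(e^{\psi'_k(e,\omega)}-1)\big).
\]
Expanding the product writes $q(\omega)$ as a sum over finite sets of
\emph{marks} $(e,k)$, each mark having a weight in $(0,6e^{-\beta k/2}]$. The
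mark $(e,k)$ \emph{covers} the times within $k$ of the midpoint of $e$.

A vertex of a marked arc, possibly an endpoint, is a \emph{break point} if its
time is not covered, exceeds the times of all earlier vertices, and is less than
those of all later ones. The weight factorizes over the pieces between break
points, and these pieces can be concatenated freely. This gives
\eqref{eq:renewal} for every $u\in U$. Here $\m$ is the tilted weight of the
pieces between consecutive break points, $\m_\pm$ are those of the two end
pieces, and $\m_0$ is that of the arcs with no break point.

Consider a piece with no inner break point. Suppose that it has $n$ steps, of
which $B$ go backward, and that the sizes $k$ of its marks add up to $M$. At most
$2B$ inner vertices fail to be later than all their predecessors, and at most
$2B$ fail to be earlier than all their successors. The others have distinct
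times, all covered. Thus $n\le1+4B+2M$, and $n\le5(B+M)$ if $B+M\ge1$. The tilted
weight of the steps is at most $e^{n-\beta B}$. Extracting the factor
$e^{-\beta(B+M)/4}\le e^{-\beta n/20}$, we find that the pieces with $B+M\ge1$,
counted with an extra factor $e^n$, have total weight at most
\[
\sum_{n\ge1}\Big(4e^2e^{-\beta/20}\prod_{k\ge4}(1+6e^{-\beta k/4})\Big)^n
\le\e_\beta .
\]
The only other nontrivial pieces are the two forward steps. This proves the
moment bounds. It also shows that the total mass $F(u)$ of $\m$ is analytic and
that, with $s_i=e^{u_i-\beta'}$,
\begin{equation}\label{eq:F}
|F(u)-s_1-s_2|\le\e_\beta,\qquad|\nabla F(u)-(s_1,s_2)|\le\e_\beta .
\end{equation}

By \eqref{eq:renewal}, in the interior of $U$ the set $K$ coincides with
$\{F\le1\}$. By \eqref{eq:F}, $F<1$ if $\max u_i\le\beta-1$, and $F>1$ if
$\max u_i\ge\beta+\frac12$. This gives the two inclusions for $K$. On
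$\partial K$ the measure $\m$ is a probability. Its displacement increases time
and has mean $v=\nabla F(u)$. Its support contains $(1,0)$, $(0,1)$, $(9,0)$ and
$(10,0)$; the last two come from straight pieces with marks of size $4$ on their
middle steps. So the law is aperiodic and the Hessian of $F$ is positive
definite. Hence $\partial K$ is analytic with positive curvature. In particular,
\eqref{eq:two} and Lemma~\ref{lem:test} hold for the present $K$.

\subsection{Identification of the surface tension}
Fix $|\theta|\le\pi/4$, take $L=n$, and let $V$ be the box in \eqref{eq:tau},
with $m$ large. Close the open level line outside $V$ and use the representation
of Section~\ref{sec:contours}. This gives
\[
\frac{\hat Z_{n,m}(\theta)}{\hat Z_{n,m}}=\sum_\omega e^{-\beta|\omega|}\,
\hat\pi^0_V(\text{all contours are compatible with }\omega).
\]
The sum is over the arcs in $V$ that join the two places where the boundary
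condition changes. Their displacement is $x=(2n,2n\tan\theta)+O(1)$. Extending
links by shortest paths, we get from Lemma~\ref{lem:test} and \eqref{eq:KP} the
lower bound $e^{-\|x\|-Cr^3}$.

For the upper bound, arcs longer than $10n$ are negligible. Let $u\in\partial K$
have outer normal $(1,\tan\theta)$. By \eqref{eq:F} in the relevant quadrant,
$e^{|u_2|-\beta'}\le\frac12+\e_\beta$, so $|u_2|\le\beta-\frac12$. Each $\omega$
has a sub-arc $\omega'$ that joins the two vertical lines at distance $r$ from
the sides of $V$ and stays between them. The summand is at most
$2q(\omega')e^{-\beta(|\omega|-|\omega'|)}$. By \eqref{eq:two}, the sum of
$q(\omega')$ with given endpoints is at most $Ce^{-u\cdot\vec\omega'}$. Each of
the two remaining parts of $\omega$ has horizontal displacement $O(r)$, and
\[
\sum_\omega e^{-\beta|\omega|+u_2\vec\omega_2}
\le\sum_{k\ge0}\big(e^{-1/2}+3e^{-\beta}\big)^k<\infty .
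\]
The ratio is therefore at most $e^{-u\cdot x+Cr}\le e^{-\|x\|+Cr}$.

Hence $\beta\tau(\theta)=\|(\cos\theta,\sin\theta)\|$ for $|\theta|\le\pi/4$. The
function $\tau$ is even, by the reflection symmetry of the model. The weight $q$,
and with it $K$, is invariant under the half-turn and under the exchange of
coordinates. So $K$ has all the symmetries of the square, and its support
function is $\beta\tau$. \qed

\end{document}
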